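\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problemintro}{Problem}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_\infty}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cS}{\mathcal{S}}
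\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vf}{V_{\mathrm{fin}}}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cspan}{\overline{span}}

\title[Lattices of intermediate C*-algebras]{The inverse Galois problem for lattices of intermediate C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lattices arise as the lattice of intermediate C*-algebras for an inclusion of separable C*-algebras. They are exactly the lattices of closed subalgebras of complete separable metric spaces equipped with countably many locally uniformly continuous operations. Each of them is realized by a C*-irreducible inclusion whose intermediate C*-algebras are all isomorphic to a prescribed unital Kirchberg algebra, and also by an inclusion of reduced crossed products of free minimal actions. The proof shows that the same class consists of the invariant subspace lattices of families of operators on separable Banach spaces.
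\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A basic invariant of an inclusion $A \subseteq B$ of C*-algebras is the complete lattice $\Int(A \subseteq B)$ of all C*-algebras $C$ such that
\[ A \subseteq C \subseteq B. \]
A Galois correspondence identifies this lattice with a more familiar one for a particular class of inclusions. This paper concerns the inverse problem, in which the lattice is given and the inclusion has to be found.

\begin{problemintro} \label{problemintro:main}
Find necessary and sufficient conditions for a complete lattice to be isomorphic to $\Int(A \subseteq B)$ for an inclusion of separable C*-algebras. Decide when the inclusion can be taken to be C*-irreducible.
\end{problemintro}

Here, following R\o{}rdam \cite{Ror}, a unital inclusion is \emph{C*-irreducible} if all of its intermediate C*-algebras are simple. It is usually easy to embed a given lattice into $\Int(A \subseteq B)$. The difficulty is to ensure that nothing else appears.

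We begin with some background. The problem goes back to Watatani \cite{Wat}, who asked which finite lattices occur for irreducible subfactors of finite index (see also Xu \cite{Xu}). Without a restriction on the index, the most general realization result known to us comes from discrete groups. Birkhoff and Frink \cite{BF} showed that the lattices of subalgebras of abstract algebraic structures are the algebraic lattices. Gr\"atzer and Schmidt \cite{GS} showed that each of these is a congruence lattice, and T\r{u}ma \cite{Tum} showed that each is an interval in the subgroup lattice of a group. The group can be taken countable if the lattice has countably many compact elements \cite{RT}. The Galois correspondence of Cameron and Smith \cite{CS} for outer actions on simple C*-algebras then realizes the lattice by a C*-irreducible inclusion. By recent work of Kwa\'sniewski and Meyer \cite{KM}, regular C*-irreducible inclusions only ever produce subgroup lattices.

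Other correspondences produce particular families of lattices that need not be algebraic. Kennedy and Ursu \cite{KU}, whose paper was our starting point, proved that for a pointwise residually properly outer action $\alpha : \Gamma \curvearrowright A$ of a discrete group with the approximation property, $\Int(A \subseteq A \rtimes_{\alpha,\lambda} \Gamma)$ is the lattice of partial subactions of $\alpha$. Suzuki \cite{Suz1} described the C*-algebras between two reduced crossed products in terms of intermediate extensions of dynamical systems, and applied this to the realization problem. Correspondences involving compact groups were obtained by Mukohara \cite{Muk} and Suzuki \cite{Suz2}. Each of these families carries the structure of the objects that it comes from. For example, in a lattice of partial subactions, meets distribute over increasing joins, because they do so for ideals. This already excludes the lattice of closed subsets of $[0,1]$.

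One restriction applies to every inclusion. By a \emph{metric algebra} we mean a complete separable metric space $M$ with countably many locally uniformly continuous operations $M^k \to M$. No linear structure and no identities are required. We write $\Sub(M)$ for the lattice of closed subsets of $M$ that are closed under the operations. A separable C*-algebra $B$, with a dense sequence in $A$ added as constants, is a metric algebra whose lattice is $\Int(A \subseteq B)$.

Our first main result says that this is the only restriction, and that C*-irreducibility and nuclearity add no others. It is proved in Section~\ref{sec:cstar}.

\begin{thmintro}
\label{thmintro:main}
Let $\mathcal{A}$ be a unital Kirchberg algebra. The following are equivalent for a complete lattice $L$.
\begin{enumerate}
\item $L \cong \Int(A \subseteq B)$ for an inclusion of separable C*-algebras.
\item $L \cong \Sub(M)$ for a metric algebra $M$.
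\item $L \cong \Int(A \subseteq B)$ for a unital inclusion in which every intermediate C*-algebra is isomorphic to $\mathcal{A}$. In particular, this inclusion is C*-irreducible.
\item $L \cong \Int(\rC(Z_0) \rtimes_\lambda \F \subseteq \rC(Z) \rtimes_\lambda \F)$ for an extension $Z \to Z_0$ of free minimal actions of the free group $\F$ on compact metrizable spaces.
\end{enumerate}
\end{thmintro}

Theorem~\ref{thmintro:main} is a C*-algebraic counterpart of T\r{u}ma's theorem. Condition (2) can often be checked at a glance, and this gives the following consequence.

\begin{corintro}
\label{corintro:examples}
Each of the following lattices is realized as in (3) and (4) of Theorem~\ref{thmintro:main}:
\begin{enumerate}
\item the closed subsets of a Polish space;
\item the closed subgroups of a second countable locally compact group;
\item the closed subspaces, or the closed convex subsets, of a separable Banach space;
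\item the closed subalgebras, or the closed ideals, of a separable Banach algebra;
\item the intermediate von Neumann algebras for a unital inclusion of finite von Neumann algebras with separable preduals;
\item any algebraic lattice with countably many compact elements.
\end{enumerate}
\end{corintro}

Our second main result, on which the first one rests, solves two other realization problems. Its last condition gives a Gr\"atzer--Schmidt theorem for compact spaces.

\begin{thmintro}
\label{thmintro:linear}
The following are equivalent for a complete lattice $L$.
\begin{enumerate}
\item $L \cong \Sub(M)$ for a metric algebra $M$.
\item $L$ is isomorphic to the lattice of closed invariant subspaces of a countable family of bounded operators on a separable complex Banach space.
\item $L$ is anti-isomorphic to the lattice of closed equivalence relations preserved by a countable family of continuous self-maps of a compact metrizable space.
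\end{enumerate}
\end{thmintro}

The heart of the paper is a linearization theorem, Theorem~\ref{thm:linearization}. It replaces a family of nonlinear Lipschitz operations on a Banach space $W$ by a family of linear operators on a larger space $V$, without changing the lattice of invariant subspaces. The linear operators imitate the nonlinear ones, each near a single line. To show that the completion has no unwanted invariant subspaces, we construct a nonlinear H\"older retraction $V \to W$ that preserves every invariant subspace.

Several ingredients have precedents. Building a norm in which prescribed approximate relations hold is the method of Enflo \cite{Enf} and Read \cite{Read} for the invariant subspace problem; see also Dixon \cite{Dix} for free semigroups of operators. In Section~\ref{sec:encoding} we use formal balls \cite{EH} and a version of the Lipschitz-free space of an ultrametric space \cite{Wea}. The C*-algebras in Section~\ref{sec:toeplitz} are Pimsner's Toeplitz algebras \cite{Pim}, made simple and purely infinite in the manner of Kumjian \cite{Kum}. We describe their subalgebras by first averaging to extract coefficients and then recovering an element from its coefficients, which is the strategy of \cite{Suz1,KU}.

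We make no claim about the index of our inclusions, and our results do not address Watatani's original question.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Metric algebras}

Finite products of metric spaces are given the maximum metric.

\begin{definition}
A \emph{metric algebra} is a nonempty complete separable metric space $M$ with a countable family of operations $f : M^{k} \to M$, where $k \geq 0$ depends on $f$, such that every point of $M^k$ has a neighbourhood on which $f$ is uniformly continuous. Operations with $k = 0$ are called \emph{constants}. We let $\Sub(M)$ denote the set of closed subsets $C \subseteq M$ such that $f(C^k) \subseteq C$ for every operation $f$, ordered by inclusion. If there are no constants, then $\emptyset \in \Sub(M)$.
\end{definition}

\begin{example}
\label{ex:cstar}
Let $A \subseteq B$ be separable C*-algebras. Equip $B$ with addition, multiplication, the involution, multiplication by each element of $\Q + i\Q$, and a countable dense subset of $A$ as constants. Then $\Sub(B) = \Int(A \subseteq B)$. If we add countably many *-endomorphisms of $B$ as operations, we obtain the lattice of intermediate C*-algebras that are invariant under them.
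\end{example}

\begin{example}
\label{ex:list}
The lattices in Corollary~\ref{corintro:examples} all have the form $\Sub(M)$. For (1), use no operations. For (2), use the group operations and the identity element, noting that continuous maps are uniformly continuous on compact sets. For (3) and (4), proceed as in Example~\ref{ex:cstar}, using only the midpoint operation for convex sets, and using left and right multiplication by a dense sequence for ideals.

For (5), let $M$ be the operator norm unit ball of the larger algebra, with the metric $\|\cdot\|_2$ of a faithful normal trace. As operations take the product, the adjoint, the midpoint, and the map sending $x$ to the point of $M$ nearest to $2x$. As constants take a dense sequence in the unit ball of the smaller algebra. These operations are Lipschitz. If $C \in \Sub(M)$, then $C$ is the unit ball of the unital *-algebra $\bigcup_n nC$, which is therefore a von Neumann algebra.

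For (6), let $M$ be the discrete space of compact elements. Use the join, the least element, and for each pair $c \leq d$ the map sending $d$ to $c$ and fixing all other points.
\end{example}

\subsection{Invariant subspaces and invariant relations}

All Banach spaces are complex. A map $G$ between vector spaces is \emph{homogeneous} if $G(\lambda x) = \lambda G(x)$ for all $\lambda \in \C$. It need not be additive. If $W$ is a Banach space and $\cG$ is a family of maps $G : W^k \to W$, where $k \geq 1$ depends on $G$, then $\Lat(\cG)$ denotes the lattice of closed linear subspaces $U \subseteq W$ with $G(U^k) \subseteq U$ for all $G \in \cG$. For linear operators, this is the usual invariant subspace lattice.

If $\cH$ is a family of continuous self-maps of a compact metrizable space $X$, then $\Con(\cH)$ denotes the lattice of closed equivalence relations $\sim$ on $X$ such that $x \sim y$ implies $h(x) \sim h(y)$ for all $h \in \cH$. By the Stone--Weierstrass theorem, $\Con(\cH)$ is anti-isomorphic to the lattice of unital C*-subalgebras of $\rC(X)$ that are invariant under $a \mapsto a \circ h$ for all $h \in \cH$.

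\subsection{Kirchberg algebras and splitting theorems}
\label{sec:cited}

A unital C*-algebra $C \neq \C$ is simple and purely infinite if and only if for each nonzero positive $b \in C$ there is $x \in C$ such that $x^*bx$ is invertible. If it is also separable and nuclear, then it is a \emph{Kirchberg algebra}. We will use the following results.

\begin{theorem}[Pimsner \cite{Pim}; see also \cite{Kat} and {\cite[Section~4.6]{BO}}]
\label{thm:pimsner}
Let $D$ be a separable unital nuclear C*-algebra, and consider a countably generated full C*-correspondence over $D$ with injective unital left action. Its Toeplitz algebra, generated by $D$ and the creation operators on the Fock module, is nuclear, and the inclusion of $D$ into it is a KK-equivalence.
\end{theorem}

\begin{theorem}[Kirchberg and Phillips \cite{KP,Phi}]
\label{thm:kp}
If $C$ is a unital Kirchberg algebra, then $C \otimes \Oinf \cong C$. If in addition the unital inclusion $\C \subseteq C$ is a KK-equivalence, then $C \cong \Oinf$.
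\end{theorem}

\begin{theorem}[Zacharias \cite{Zac}, Zsid\'o \cite{Zsi}]
\label{thm:splitting}
If $\mathcal{A}$ is simple, unital and nuclear, and $A \subseteq B$ is a unital inclusion, then $C \mapsto \mathcal{A} \otimes C$ is an isomorphism from $\Int(A \subseteq B)$ onto $\Int(\mathcal{A} \otimes A \subseteq \mathcal{A} \otimes B)$.
\end{theorem}

\begin{theorem}[Suzuki {\cite[Theorem~2.3]{Suz1}}]
\label{thm:suzuki}
Let $\Gamma$ be a discrete group with the approximation property, for example a free group. Let $Z \to Z_0$ be an equivariant continuous surjection between compact Hausdorff spaces on which $\Gamma$ acts freely. Then $C \mapsto C \rtimes_\lambda \Gamma$ is an isomorphism from the lattice of $\Gamma$-invariant C*-algebras between $\rC(Z_0)$ and $\rC(Z)$ onto $\Int(\rC(Z_0) \rtimes_\lambda \Gamma \subseteq \rC(Z) \rtimes_\lambda \Gamma)$.
\end{theorem}

\section{Realization by invariant subspaces}
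\label{sec:subspaces}

The goal of this section is the implication (1)$\Rightarrow$(2) of Theorem~\ref{thmintro:linear}. We first encode a metric algebra by nonlinear operations on a Banach space, and then we linearize these operations.

\subsection{From metric algebras to Banach spaces}
\label{sec:encoding}

By a \emph{tree} we mean a nonempty set $\cT$ of finite sequences in a countable alphabet, closed under initial segments, in which every node has at least one child. Its set $Y$ of infinite branches is a Polish space. The sets $[\sigma]$ of branches through the nodes $\sigma \in \cT$ form a base of clopen sets. We write $|\sigma|$ for the length of $\sigma$, and $y|n$ for the initial segment of $y$ of length $n$.

A \emph{tree operation} is a map
\[ g : [\sigma_1] \times \cdots \times [\sigma_k] \to Y, \qquad k \geq 1, \]
for which there is $N \geq 0$ such that, for every $m$, the first $m$ entries of $g(y_1,\ldots,y_k)$ depend only on the first $m+N$ entries of $y_1,\ldots,y_k$. A subset $K \subseteq Y$ is \emph{stable} under $g$ if $g$ maps every tuple from $K$ in its domain to a point of $K$.

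\begin{lemma}
\label{lem:tree}
Let $M$ be a metric algebra without constants. There are a tree $\cT$ and a countable family of tree operations such that $\Sub(M)$ is isomorphic to the lattice of closed stable subsets of $Y$.
\end{lemma}

\begin{proof}
We may assume that the identity map is one of the operations. Let $Q \subseteq M$ be a countable dense subset that is closed under the operations. Choose a sequence of pairs $(f,O)$, with $f : M^k \to M$ an operation and $O \subseteq M^k$ an open set on which $f$ is uniformly continuous, such that for each $f$ the sets paired with $f$ cover $M^k$. Choose rational numbers $r_n > 0$ with $r_{n+1} \leq r_n/2$ such that for each of the first $n$ pairs $(f,O)$,
\begin{equation}
\label{eq:modulus}
x,x' \in O \text{ and } d(x,x') \leq r_{n+1} \quad \Longrightarrow \quad d(f(x),f(x')) \leq r_n/8.
\end{equation}

Let $\cT$ consist of the finite sequences $((q_1,t_1),\ldots,(q_n,t_n))$ in $Q \times \Q_{>0}$ with
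\[ t_m \leq r_m \quad \text{and} \quad d(q_m,q_{m+1}) + t_{m+1} < t_m. \]
For a branch $y = ((q_n,t_n))_n$, put $\nu(y) = \lim_n q_n$. Then $d(q_n,\nu(y)) < t_n$ for all $n$. The map $\nu : Y \to M$ is a continuous surjection. If $\tau$ has last entry $(q,t)$, then $\nu([\tau])$ is the open ball with centre $q$ and radius $t$.

We claim the following. Suppose that $f : M^k \to M$ is an operation, $y_1,\ldots,y_k \in Y$, and $\tau$ is a nonempty node with $f(x) \in \nu([\tau])$, where $x = (\nu(y_1),\ldots,\nu(y_k))$. Then there is a tree operation $g$ defined at $(y_1,\ldots,y_k)$, with values in $[\tau]$, such that
\begin{equation}
\label{eq:lift}
\nu(g(z_1,\ldots,z_k)) = f(\nu(z_1),\ldots,\nu(z_k)).
\end{equation}

To construct it, pick a pair $(f,O)$ with $x \in O$, and let $(q,t)$ be the last entry of $\tau$. Choose $N > |\tau|$ so large that $(f,O)$ is among the first $N$ pairs, the closed ball of radius $2r_{N+1}$ about $x$ lies in $O$, and $d(q,f(x)) + 2r_N < t$. Put $\sigma_i = y_i|(N+1)$. For $z \in \prod_i [\sigma_i]$ and $n \geq N$, let $p_n \in Q^k$ be the tuple of centres of the $(n+1)$-st entries of $z_1,\ldots,z_k$, and put $c_n = f(p_n) \in Q$. Both $p_n$ and $\nu(z) = (\nu(z_i))_i$ lie in $O$, so \eqref{eq:modulus} gives $d(c_n,f(\nu(z))) \leq r_n/8$. Hence $d(c_n,c_{n+1}) + r_{n+1} < r_n$. The point $c_N$ does not depend on $z$, so $d(c_N,f(x)) \leq r_N/8$, and hence $d(q,c_N) + r_N < t$. It follows that $\tau$ followed by $(c_N,r_N), (c_{N+1},r_{N+1}), \ldots$ is a branch, which we call $g(z)$. This proves the claim.

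Each such $g$ is determined by $f$, $\tau$ and $\sigma_1,\ldots,\sigma_k$, so we obtain a countable family. By \eqref{eq:lift}, if $C \in \Sub(M)$, then $\nu^{-1}(C)$ is closed and stable.

Conversely, let $K \subseteq Y$ be closed and stable, and let $C$ be the closure of $\nu(K)$. If $\nu(y) \in C$, then for each $n \geq 1$ the open set $\nu([y|n])$ meets $\nu(K)$. The claim for $f = \id$ shows that $[y|n]$ meets $K$. Thus $y \in K$, so $K = \nu^{-1}(C)$ and $C = \nu(K)$. The claim for general $f$ now shows that $C \in \Sub(M)$.
\end{proof}

\begin{proposition}
\label{prop:nonlinear}
Let $M$ be a metric algebra without constants. There are a nonzero separable Banach space $W$ and a countable family $\cG$ of homogeneous Lipschitz maps $W^k \to W$ such that $\Sub(M) \cong \Lat(\cG)$.
\end{proposition}

\begin{proof}
Take $\cT$ and the tree operations from Lemma~\ref{lem:tree}. Add the inclusion maps $[\sigma] \to Y$ to the family, which does not change the stable sets. For $\mu : \cT \to \C$ put
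\[ \|\mu\|_{(n)} = \sum_{|\sigma| = n} |\mu(\sigma)|, \qquad \|\mu\| = \sum_{n \geq 0} 2^{-n} \|\mu\|_{(n)}. \]
Let $W$ be the space of all $\mu$ with $\|\mu\| < \infty$ such that the value of $\mu$ at each node is the sum of its values at the children of that node. This is a separable Banach space, and $\|\mu\|_{(n)}$ is nondecreasing in $n$ for $\mu \in W$. The nonnegative elements with $\mu(\emptyset) = 1$ have norm $2$, and we identify them with the Borel probability measures on $Y$. The map $y \mapsto \delta_y \in W$ is continuous.

For a closed set $K \subseteq Y$, let
\[ W_K = \{ \mu \in W : \mu(\sigma) = 0 \text{ whenever } [\sigma] \cap K = \emptyset \}. \]
Then $\delta_y \in W_K$ if and only if $y \in K$. Moreover,
\begin{equation}
\label{eq:span}
W_K = \cspan \{ \delta_y : y \in K \}.
\end{equation}
Indeed, let $\mu \in W_K$, and choose $y_\sigma \in [\sigma] \cap K$ whenever $\mu(\sigma) \neq 0$. The element $\sum_{|\sigma| = n} \mu(\sigma) \delta_{y_\sigma}$ agrees with $\mu$ on nodes of length at most $n$. Its distance from $\mu$ is at most $2\sum_{m > n} 2^{-m} \|\mu\|_{(m)}$, which tends to $0$.

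If $\mu(\sigma) \neq 0$, we define a probability measure $p = R_\sigma(\mu)$ on $[\sigma]$ as follows. Put $p(\sigma) = 1$. If $\tau$ extends $\sigma$ and $p(\tau) > 0$, let $s(\tau) \geq |\mu(\tau)|$ be the sum of $|\mu(\tau')|$ over the children $\tau'$ of $\tau$, and put
\[ p(\tau') = p(\tau) \, |\mu(\tau')| / s(\tau). \]
If $p(\tau) = 0$, put $p(\tau') = 0$. By induction,
\begin{equation}
\label{eq:dominated}
p(\tau) \leq |\mu(\tau)| / |\mu(\sigma)|.
\end{equation}
So we never divide by zero, and $R_\sigma(\mu)$ is supported on $K$ if $\mu \in W_K$.

Let $p' = R_\sigma(\mu')$. Nonzero vectors $a,a'$ in a normed space satisfy $\| a/\|a\| - a'/\|a'\| \| \leq 2\|a - a'\|/\|a\|$. Apply this to the absolute values of $\mu$ and $\mu'$ on the children of a node $\tau$ extending $\sigma$. Together with \eqref{eq:dominated}, this gives
\[ \sum_{\tau'} |p(\tau') - p'(\tau')| \leq |p(\tau) - p'(\tau)| + \frac{2}{|\mu(\sigma)|} \sum_{\tau'} |\mu(\tau') - \mu'(\tau')|, \]
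where the sums are over the children of $\tau$. (The inequality is trivial if $p(\tau)$ or $p'(\tau)$ is zero.) Hence $\|p - p'\|_{(n)} \leq 2|\mu(\sigma)|^{-1} \sum_{m \leq n} \|\mu - \mu'\|_{(m)}$, and therefore
\begin{equation}
\label{eq:R}
\|R_\sigma(\mu) - R_\sigma(\mu')\| \leq 4 \|\mu - \mu'\| / |\mu(\sigma)|.
\end{equation}

For each operation $g : [\sigma_1] \times \cdots \times [\sigma_k] \to Y$ in our family, define
\[ G_g(\mu_1,\ldots,\mu_k) = \chi(\mu_1,\ldots,\mu_k) \; g_* \big( R_{\sigma_1}(\mu_1) \otimes \cdots \otimes R_{\sigma_k}(\mu_k) \big), \]
where $\chi(\mu_1,\ldots,\mu_k) = \sgn(\mu_1(\sigma_1)) \min_i |\mu_i(\sigma_i)|$, and where $G_g = 0$ if $\chi = 0$. The function $\chi$ is homogeneous. It is also Lipschitz, being the radial projection of $\mu_1(\sigma_1)$ onto the disc of radius $\min_i |\mu_i(\sigma_i)|$. Since $R_\sigma(\lambda\mu) = R_\sigma(\mu)$ for $\lambda \neq 0$, the map $G_g$ is homogeneous.

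If $N$ is the constant belonging to $g$, then probability measures $p_i,p_i'$ on $[\sigma_i]$ satisfy
\[ \| g_*(\otimes_i p_i) - g_*(\otimes_i p_i') \|_{(m)} \leq \sum_i \|p_i - p_i'\|_{(m+N)}. \]
By \eqref{eq:R}, for tuples $x = (\mu_i)_i$ and $x' = (\mu_i')_i$ we get
\[ \|G_g(x) - G_g(x')\| \leq 2|\chi(x) - \chi(x')| + 2^{N+2} \sum_i \|\mu_i - \mu_i'\|. \]
Thus $G_g$ is Lipschitz. Let $\cG$ be the family of all the maps $G_g$.

If $K$ is closed and stable, then $W_K \in \Lat(\cG)$, because for $\mu_i \in W_K$ the measure in the definition of $G_g$ is supported on $K$. Conversely, let $U \in \Lat(\cG)$ and put $K = \{y : \delta_y \in U\}$. This set is closed. It is stable because $G_g(\delta_{y_1},\ldots,\delta_{y_k}) = \delta_{g(y_1,\ldots,y_k)}$ on the domain of $g$. By \eqref{eq:span}, $W_K \subseteq U$.

Now let $\mu \in U$ and suppose that $\mu(\sigma) \neq 0$. There is a branch $y \in [\sigma]$ with $\mu(y|n) \neq 0$ for all $n \geq |\sigma|$. The inclusion map $[y|n] \to Y$ is in our family, so $R_{y|n}(\mu) \in U$. These measures converge in $W$ to $\delta_y$. Hence $y \in [\sigma] \cap K$, and we conclude that $U = W_K$.
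\end{proof}

\subsection{The linearization theorem}
\label{sec:linearization}

\begin{theorem}
\label{thm:linearization}
Let $W$ be a nonzero separable Banach space and let $\cG$ be a countable family of homogeneous Lipschitz maps $W^k \to W$. There is a countable family $\cS$ of bounded linear operators on a separable Banach space such that $\Lat(\cS) \cong \Lat(\cG)$.
\end{theorem}

Here is an outline of the argument. The new space $V$ will be the direct sum of $W$ and infinitely many renormed copies of $V$ itself. In the $j$-th copy, one line is made very short and all directions transverse to it are made long. The embedding of $V$ as its $j$-th copy is therefore small near that line, and a rank one perturbation $T_j$ of the embedding can take any desired value there. A retraction $P : V \to W$ will evaluate expressions in the operators $T_j$ by substituting the nonlinear operations for them. Our estimates do not make $P$ Lipschitz, but the next lemma shows that a H\"older bound with exponent $1/2$ survives the renorming.

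For a homogeneous map $\Psi$ between normed spaces, let $[\Psi]$ be the least constant $c \in [0,\infty]$ such that
\[ \|\Psi(u) - \Psi(u')\| \leq c \, \|u - u'\|^{1/2} \max(\|u\|,\|u'\|)^{1/2} \quad \text{for all } u,u'. \]
Then $\|\Psi(u)\| \leq [\Psi] \|u\|$, and $[\Psi] \leq \sqrt{2} \|\Psi\|$ if $\Psi$ is linear.

\begin{lemma}
\label{lem:renorming}
Let $\Psi$ be a homogeneous map on a normed space that vanishes on a one-dimensional subspace $\ell$. Let $0 < \varepsilon \leq \kappa$, and define an equivalent norm on the domain by
\[ \|u\|' = \min_{y \in \ell} \big( \kappa \|u - y\| + \varepsilon \|y\| \big). \]
Then the constant $[\Psi]'$ computed with this norm satisfies $[\Psi]' \leq 6 [\Psi] / \sqrt{\varepsilon\kappa}$.
\end{lemma}

\begin{proof}
Let $c = [\Psi]$. We first show that for every vector $e$ and all $y_0,y_1 \in \ell$,
\begin{equation}
\label{eq:along}
\|\Psi(y_1 + e) - \Psi(y_0 + e)\| \leq 4c \, \big( \|y_1 - y_0\| \|e\| \big)^{1/2}.
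\end{equation}
We may assume that $\|y_0\| \leq \|y_1\|$. If $\|y_1\| \leq \|e\|$, then both arguments have norm at most $2\|e\|$, and \eqref{eq:along} follows from the definition of $c$.

Otherwise, write $y_0 = \lambda y_1$ with $|\lambda| \leq 1$, and put $z = y_1 + e$. Then $y_0 + e = \lambda z + (1-\lambda)e$ and $|1-\lambda| \|y_1\| = \|y_1 - y_0\|$. The vectors $z$, $\lambda z$ and $y_0 + e$ have norm at most $2\|y_1\|$. Hence
\[ \|\Psi(\lambda z) - \Psi(y_0 + e)\| \leq c \, \big( 2 \|y_1 - y_0\| \|e\| \big)^{1/2}. \]
By homogeneity, and since $\Psi(y_1) = 0$ and $|1-\lambda| \leq 2$,
\begin{align*}
\|\Psi(z) - \Psi(\lambda z)\| &= |1-\lambda| \, \|\Psi(z) - \Psi(y_1)\| \\
&\leq |1-\lambda| \, c \, \big( 2\|y_1\| \|e\| \big)^{1/2} \leq 2c \, \big( \|y_1 - y_0\| \|e\| \big)^{1/2}.
\end{align*}
Adding the two estimates gives \eqref{eq:along}.

Now let $R = \max(\|u\|',\|u'\|')$ and $\delta = \|u' - u\|' \leq 2R$. Write $u' - u = y + x$ with $y \in \ell$, $\|y\| \leq \delta/\varepsilon$ and $\|x\| \leq \delta/\kappa$. Since $\dist(u,\ell) \leq R/\kappa$, inequality \eqref{eq:along} gives
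\[ \|\Psi(u + y) - \Psi(u)\| \leq 4c \, ( \delta R / \varepsilon\kappa )^{1/2}. \]
Since $\varepsilon\|\cdot\| \leq \|\cdot\|'$, both $u'$ and $u + y$ have norm at most $3R/\varepsilon$, so
\[ \|\Psi(u') - \Psi(u + y)\| \leq c \, ( 3 \delta R / \varepsilon\kappa )^{1/2}. \]
The lemma follows because $4 + \sqrt{3} < 6$.
\end{proof}

We turn to the construction. First, we may assume that all maps in $\cG$ are unary. To see this, replace $W$ by $\ell^1(\N,W)$, and use the matrix units together with the maps $(x_n)_n \mapsto (G(x_1,\ldots,x_k),0,0,\ldots)$. The closed subspaces invariant under this family are the spaces $\ell^1(\N,U)$ for $U \in \Lat(\cG)$. So let $\cG = \{G_i : i \geq 0\}$, where $G_0 = \id_W$, and let $L_i \geq 1$ be a Lipschitz constant for $G_i$.

\medskip
\emph{The space.} Let $\cW$ be the set of finite words in the letters $1,2,3,\ldots$, and let $\Vf$ be the vector space of finitely supported functions $\cW \to W$. Let $V_h \subseteq \Vf$ consist of the functions supported on words whose letters have sum at most $h$. We identify $V_0$ with $W$. For $v \in \Vf$, put $v^0 = v(\emptyset)$ and $(\pi_j v)(w) = v(jw)$. Let $S_j v$ be the function with $(S_j v)(jw) = v(w)$ that vanishes on words not beginning with $j$. Thus $v = v^0 + \sum_j S_j \pi_j v$. For $h \geq 1$ we have $\pi_j(V_h) \subseteq V_{h-1}$, and $\pi_j(V_h) = 0$ for $j > h$.

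Fix a countable dense subset of $W$ containing $0$, and let $\Xi$ be the set of nonzero elements of $\Vf$ with values in that subset. Choose a sequence $(i_j,v_j,\varepsilon_j)_{j \geq 1}$ that runs through all of
\[ \{0,1,2,\ldots\} \times \Xi \times \{1,\tfrac12,\tfrac13,\ldots\} \]
and satisfies $v_j \in V_{j-1}$. This can be arranged by inserting repetitions of a triple with $v_j \in V_0$. Put
\[ \kappa_j = 10^4 L_{i_j}^2 / \varepsilon_j. \]
We define norms on $\Vf$ by
\begin{gather}
\|u\|_j = \min_{y \in \C v_j} \big( \kappa_j \|u - y\| + \varepsilon_j \|y\| \big), \label{eq:jnorm} \\
\|v\| = \max\big( \|v^0\|_W, \, |v| \big), \qquad \text{where} \quad |v| = \sum_j \|\pi_j v\|_j. \label{eq:norm}
\end{gather}
This is a recursion on $h$. Once $\|\cdot\|$ is known on $V_{h-1}$, formula \eqref{eq:jnorm} defines $\|\cdot\|_j$ on $V_{h-1}$ for all $j \leq h$, and then \eqref{eq:norm} extends $\|\cdot\|$ to $V_h$. Note that $\varepsilon_j \|u\| \leq \|u\|_j \leq \kappa_j \|u\|$.

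Let $V$ be the completion of $\Vf$. The maps $v \mapsto v^0$, $\pi_j$ and $S_j$ extend to bounded operators on $V$, and \eqref{eq:jnorm} and \eqref{eq:norm} remain valid there. The set $\Xi$ is dense in $V$, and $W$ is a closed subspace. By the Hahn--Banach theorem, choose $f_j \in V^*$ with $f_j(v_j) = 1$ and $\|f_j\| = 1/\|v_j\|$.

\begin{lemma}
\label{lem:retraction}
There is a continuous homogeneous map $P : V \to W$ with the following properties. Put
\[ \Lambda_j(u) = f_j(u) \, G_{i_j}(P v_j), \qquad \Psi_j(u) = G_{i_j}(Pu) - \Lambda_j(u). \]
Then
\begin{equation}
\label{eq:P}
Pv = v^0 + \sum_j \Psi_j(\pi_j v) \quad \text{for } v \in \Vf,
\end{equation}
and for all $u,v \in V$,
\begin{equation}
\label{eq:bounds}
\|\Psi_j(u)\| \leq \|u\|_j, \qquad \|v - Pv\| \leq |v|.
\end{equation}
\end{lemma}

\begin{proof}
We define $P$ on $V_h$ by recursion, showing at the same time that $[P] \leq 2$. On $V_0 = W$, let $P$ be the identity.

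Suppose that $P$ is defined and homogeneous on $V_{h-1}$, with $[P] \leq 2$. For $j \leq h$ we have $v_j \in V_{h-1}$, so $\Lambda_j$ and $\Psi_j$ are defined on $V_{h-1}$. On this space $[G_{i_j} P] \leq 2L_{i_j}$, and hence $\|\Lambda_j\| \leq 2L_{i_j}$. Therefore
\[ [\Psi_j] \leq (2 + 2\sqrt{2}) L_{i_j} \leq 5 L_{i_j}. \]
The map $\Psi_j$ is homogeneous and vanishes on $\C v_j$. By Lemma~\ref{lem:renorming}, its constant with respect to $\|\cdot\|_j$ is at most $30 L_{i_j} / \sqrt{\varepsilon_j \kappa_j} = 3/10$.

Extend $P$ to $V_h$ by \eqref{eq:P}. For $v,v' \in V_h$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_j \|\Psi_j(\pi_j v) - \Psi_j(\pi_j v')\| &\leq \frac{3}{10} \sum_j \|\pi_j(v - v')\|_j^{1/2} \big( \|\pi_j v\|_j + \|\pi_j v'\|_j \big)^{1/2} \\
&\leq \frac{3}{10} \, \|v - v'\|^{1/2} \big( \|v\| + \|v'\| \big)^{1/2}.
\end{align*}
Since $v \mapsto v^0$ is a linear contraction, we obtain $[P] \leq \frac{13}{10}\sqrt{2} < 2$ on $V_h$.

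Thus $P$ is uniformly continuous on bounded subsets of $\Vf$, and so it extends continuously to $V$. The first inequality in \eqref{eq:bounds} holds on $\Vf$ by the above. Consequently $\|v^0 - Pv\| \leq |v|$ on $\Vf$. Since $|v - Pv| = |v|$, the second inequality follows from \eqref{eq:norm}. Both pass to $V$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearization}]
Let $\cS$ consist of the bounded linear operators $\pi_j$ and
\[ T_j = \Lambda_j + S_j, \qquad j \geq 1. \]
Since $\Lambda_j$ takes values in $W$, we have $\pi_j T_j = \id_V$, and $\pi_l T_j = 0$ for $l \neq j$. By \eqref{eq:P}, for $x \in W$ and finitely many $u_j \in \Vf$,
\begin{equation}
\label{eq:evaluation}
P\Big( x + \sum_j T_j u_j \Big) = x + \sum_j G_{i_j}(P u_j).
\end{equation}

For $U \in \Lat(\cG)$, let $F_U \subseteq \Vf$ be the linear span of the spaces $T_{j_1} \cdots T_{j_n} U$ for $n \geq 0$, and let $E_U$ be its closure. Then $E_U \in \Lat(\cS)$. By \eqref{eq:evaluation} and induction on the largest $n$ that occurs, $P(F_U) \subseteq U$. Hence $P(E_U) \subseteq U$. Since $P$ is the identity on $W$, it follows that $E_U \cap W = U$. So $U \mapsto E_U$ is an order embedding of $\Lat(\cG)$ into $\Lat(\cS)$.

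To prove that it is onto, let $E \in \Lat(\cS)$ and put $U = E \cap W$. For $v \in E$ we have $T_j v - G_{i_j}(Pv) = S_j v - \Psi_j(v)$. By \eqref{eq:norm} and \eqref{eq:bounds},
\[ \|T_j v - G_{i_j}(Pv)\| \leq \|v\|_j \leq \kappa_j \|v - v_j\| + \varepsilon_j \|v_j\|. \]
The constant $\kappa_j$ depends only on $i_j$ and $\varepsilon_j$. For fixed $i_j = i$, we can therefore make the right-hand side arbitrarily small by first choosing $\varepsilon_j$ and then choosing $v_j$ close to $v$. Hence
\[ G_i(Pv) \in U \quad \text{for all } v \in E \text{ and } i \geq 0. \]
Taking $v \in U$ shows that $U \in \Lat(\cG)$, and taking $i = 0$ shows that $P(E) \subseteq U$. Clearly $E_U \subseteq E$.

For the reverse inclusion, we prove the following statement by induction on $h$:
\begin{equation}
\label{eq:descent}
\text{for all } v \in E \text{ and } z \in V_h, \text{ there is } e \in F_U \text{ with } \|v - e\| \leq \|v - z\|.
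\end{equation}
For $h = 0$ take $e = Pv$, and note that $\|v - Pv\| \leq |v| = |v - z| \leq \|v - z\|$.

Let $h \geq 1$. For each $j \leq h$, formula \eqref{eq:jnorm} provides $y_j \in \C v_j$ with
\[ \kappa_j \|\pi_j v - \pi_j z - y_j\| \leq \|\pi_j(v - z)\|_j. \]
Now $\pi_j v \in E$ and $\pi_j z + y_j \in V_{h-1}$. By the induction hypothesis there is $e_j \in F_U$ such that
\[ \|\pi_j v - e_j\|_j \leq \kappa_j \|\pi_j v - e_j\| \leq \|\pi_j(v - z)\|_j. \]
Put $v' = v - \sum_{j \leq h} T_j e_j \in E$. For $j \leq h$ we have $\pi_j v' = \pi_j v - e_j$, and for $j > h$ we have $\pi_j v' = \pi_j(v - z)$. Thus $|v'| \leq |v - z|$. The vector $e = Pv' + \sum_{j \leq h} T_j e_j$ lies in $F_U$, and
\[ \|v - e\| = \|v' - Pv'\| \leq |v'| \leq \|v - z\|. \]
This proves \eqref{eq:descent}. Since $\Vf$ is dense in $V$, we conclude that $E = E_U$.
\end{proof}

\begin{remark}
The induction in \eqref{eq:descent} cannot afford to lose a constant factor at each step. This is why the norm \eqref{eq:norm} is a maximum rather than a sum.
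\end{remark}

\section{Realization by intermediate C*-algebras}
\label{sec:cstar}

We now pass from operators to compact spaces, and from compact spaces to inclusions of C*-algebras.

\subsection{The commutative case}
\label{sec:commutative}

\begin{proposition}
\label{prop:congruences}
Let $\cS$ be a countable family of bounded operators on a separable Banach space $V$, and let $X$ be the closed unit ball of $V^*$ with the weak* topology. There is a countable family $\cH$ of continuous self-maps of $X$ such that $\Con(\cH)$ is anti-isomorphic to $\Lat(\cS)$, and the quotient of $X$ by each member of $\Con(\cH)$ is contractible.
\end{proposition}

\begin{proof}
After rescaling, we may assume that $\cS$ consists of contractions. Let $\cH$ consist of the maps
\[ \varphi \mapsto T^*\varphi \quad (T \in \cS), \qquad \varphi \mapsto i\varphi, \qquad \varphi \mapsto (\varphi + \psi)/2, \]
where $\psi$ runs through a countable dense subset of $X$. For $E \in \Lat(\cS)$, the relation $\varphi|_E = \varphi'|_E$ belongs to $\Con(\cH)$. By the Hahn--Banach theorem, this gives an order-reversing embedding, and the quotient space is the unit ball of $E^*$, which is contractible.

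Conversely, let $\sim$ belong to $\Con(\cH)$. Being closed, it is preserved by $\varphi \mapsto (\varphi + \psi)/2$ for every $\psi \in X$, and hence by $\varphi \mapsto 2^{-n}\varphi + (1 - 2^{-n})\psi$. Let $N$ be the set of $\omega \in V^*$ such that $\chi \sim \chi + t\omega$ whenever $t \in \R$ and both $\chi$ and $\chi + t\omega$ lie in $X$. We claim that
\begin{equation}
\label{eq:N}
\varphi \sim \varphi' \iff \varphi - \varphi' \in N.
\end{equation}
One direction is trivial. For the other, suppose that $\varphi \sim \varphi'$ and put $\omega = \varphi - \varphi'$. If $\|\chi\| \leq 1 - 2^{1-n}$, then $\chi = 2^{-n}\varphi' + (1 - 2^{-n})\psi$ for some $\psi \in X$, so $\chi \sim \chi + 2^{-n}\omega$. By transitivity, $\chi \sim \chi + t\omega$ whenever $t$ is a dyadic rational and both functionals have norm less than $1$. The general case follows by taking limits. This proves \eqref{eq:N}.

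The set $N$ is closed under real scalar multiples. If $\omega,\omega' \in N$ have norm at most $1/2$, then $0 \sim \omega \sim \omega + \omega'$, so $\omega + \omega' \in N$. Since $N \cap X$ is the equivalence class of $0$, it follows that $N$ is a complex subspace that is invariant under each $T^*$, and that $N \cap X$ is weak* closed. By the Krein--\v{S}mulian theorem, $N$ is weak* closed. Thus $N = E^\perp$ for some $E \in \Lat(\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:linear}]
(1)$\Rightarrow$(2). Let $M'$ be obtained from $M$ by discarding the constants. By Proposition~\ref{prop:nonlinear} and Theorem~\ref{thm:linearization}, $\Sub(M') \cong \Lat(\cS)$ for a countable family $\cS$ on a separable Banach space $V$. The lattice $\Sub(M)$ consists of the elements of $\Sub(M')$ above the one generated by the constants. If that element corresponds to $E_0 \in \Lat(\cS)$, then $\Sub(M)$ is isomorphic to the invariant subspace lattice of the induced operators on $V/E_0$.

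The implication (2)$\Rightarrow$(3) is Proposition~\ref{prop:congruences}, and (3)$\Rightarrow$(1) follows from Example~\ref{ex:cstar} applied to $\C \subseteq \rC(X)$.
\end{proof}

\subsection{The purely infinite case}
\label{sec:toeplitz}

Fix a countable family $\cH$ of continuous self-maps of a compact metrizable space $X$. Let $(h_k)_{k \geq 1}$ be a sequence made up of all members of $\cH$, infinitely many copies of the identity, and constant maps whose values are dense in $X$. Put $\theta_k(a) = a \circ h_k$ for $a \in \rC(X)$. We call a unital C*-subalgebra $D \subseteq \rC(X)$ \emph{invariant} if $\theta_k(D) \subseteq D$ for all $k$. The maps that we added impose no condition, so the lattice of invariant subalgebras is anti-isomorphic to $\Con(\cH)$.

For a word $w = k_1 \cdots k_n \in \cW$, put $|w| = n$ and $\theta_w = \theta_{k_n} \circ \cdots \circ \theta_{k_1}$. On the Hilbert $\rC(X)$-module $\ell^2(\cW) \otimes \rC(X)$, define a faithful action of $\rC(X)$ and isometries $s_k$ by
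\[ a(\delta_w \otimes c) = \delta_w \otimes \theta_w(a) c, \qquad s_k(\delta_w \otimes c) = \delta_{kw} \otimes c. \]
The $s_k$ have orthogonal ranges, and $a s_k = s_k \theta_k(a)$. Write $s_w = s_{k_1} \cdots s_{k_n}$. For an invariant subalgebra $D$, these relations show that
\[ B_D = \cspan \{ s_u a s_v^* : a \in D,\ u,v \in \cW \} \]
is a C*-algebra. We put $A = B_{\C}$ and $B = B_{\rC(X)}$.

An element $b \in B$ is determined by its \emph{entries}
\[ b(u,v) = \langle \delta_u \otimes 1, b(\delta_v \otimes 1) \rangle \in \rC(X). \]
These play the role of Fourier coefficients. The next two lemmas show that they can be extracted using elements of $A$, and that they detect membership in $B_D$.

\begin{lemma}
\label{lem:averaging}
Let $b \in B$.
\begin{enumerate}
\item We have $s_{uk}^* b s_{vk} \to b(u,v)$ in norm as $k \to \infty$ through the indices with $h_k = \id$.
\item If $b$ is positive and nonzero, then $s_w^* b s_w$ is invertible for some $w \in \cW$.
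\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $b(u,v) = (s_u^* b s_v)(\emptyset,\emptyset)$, we may assume that $u = v = \emptyset$. By continuity we may also assume that $b = s_w a s_{w'}^*$. If $w = w' = \emptyset$, then both sides equal $a$. Otherwise, both sides vanish for large $k$.

(2) Some diagonal entry $a = b(u,u)$ is nonzero and positive. Choose $l$ such that $h_l$ is a constant map at whose value $a$ does not vanish. By (1), $s_{ukl}^* b s_{ukl}$ converges to $\theta_l(a)$, which is a positive scalar.
\end{proof}

\begin{lemma}
\label{lem:synthesis}
Let $D$ be an invariant subalgebra. An element $b \in B$ belongs to $B_D$ if and only if all of its entries belong to $D$.
\end{lemma}

\begin{proof}
Necessity follows from the invariance of $D$. Suppose that the entries of $b$ lie in $D$.

The unitaries $\delta_w \otimes c \mapsto z^{|w|} \delta_w \otimes c$ implement a continuous circle action on $B$. The entries of the spectral component $b_d$ of degree $d$ are $b(u,v)$ if $|u| - |v| = d$, and $0$ otherwise. By Fej\'er's theorem it suffices to show that each $b_d$ lies in $B_D$. After taking adjoints we may assume that $d \geq 0$. Then $b_d = (b_d s_1^{*d}) s_1^d$, where $b_d s_1^{*d}$ has degree $0$ and entries in $D$. So we may assume that $b$ lies in the fixed point algebra $B^0$.

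Let $I_m = \cspan\{ s_u a s_v^* : a \in \rC(X),\ |u| = |v| = m \}$, and call the submodule spanned by the words of length $m$ the $m$-th \emph{level}. The algebra $I_m$ vanishes on the levels below $m$. Restriction to level $m$ identifies it with $\mathbb{K}_m \otimes \rC(X)$, where $\mathbb{K}_m$ is the algebra of compact operators on the Hilbert space spanned by the words of length $m$. We have $I_l I_m \subseteq I_m$ for $l \leq m$, so $B^0_n = I_0 + \cdots + I_n$ is a C*-algebra. The union of these algebras is dense in $B^0$.

Restriction to the levels $0,\ldots,n$ is a *-homomorphism $\rho_n$ on $B^0$. It kills $I_m$ for $m > n$. It is injective on $B^0_n$, as one sees from the lowest nonzero summand of an element. Hence $Q_n = (\rho_n|_{B^0_n})^{-1} \circ \rho_n$ is a contractive projection of $B^0$ onto $B^0_n$, and $Q_n(b) \to b$.

Write $Q_n(b) = x_0 + \cdots + x_n$ with $x_m \in I_m$. On level $m$, the element $x_m$ agrees with $b - x_0 - \cdots - x_{m-1}$. If $x_0,\ldots,x_{m-1} \in B_D$, then $x_m$ is therefore an element of $\mathbb{K}_m \otimes \rC(X)$ whose matrix entries lie in $D$. So $x_m \in \mathbb{K}_m \otimes D \subseteq B_D$. By induction $Q_n(b) \in B_D$, and hence $b \in B_D$.
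\end{proof}

\begin{proposition}
\label{prop:galois}
The map $D \mapsto B_D$ is an isomorphism from the lattice of invariant subalgebras of $\rC(X)$ onto $\Int(A \subseteq B)$. Each $B_D$ is a Kirchberg algebra, and $B_D \cong \Oinf$ if the spectrum of $D$ is contractible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:synthesis}, $B_D \cap \rC(X) = D$, so the map is an order embedding. Let $C \in \Int(A \subseteq B)$ and put $D = C \cap \rC(X)$. Then $D$ is invariant because $\theta_k(a) = s_k^* a s_k$, and $B_D \subseteq C$. By Lemma~\ref{lem:averaging}(1), every element of $C$ has its entries in $D$. Thus $C = B_D$ by Lemma~\ref{lem:synthesis}.

By Lemma~\ref{lem:averaging}(2), $B_D$ is simple and purely infinite. It acts faithfully on $\ell^2(\cW) \otimes D$. This is the Fock module of the correspondence $\ell^2(\N) \otimes D$ with left action $\bigoplus_k \theta_k$, and $B_D$ is the associated Toeplitz algebra. By Theorem~\ref{thm:pimsner}, $B_D$ is nuclear and $D \subseteq B_D$ is a KK-equivalence. If the spectrum of $D$ is contractible, then $\C \subseteq D$ is also a KK-equivalence, and Theorem~\ref{thm:kp} gives $B_D \cong \Oinf$.
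\end{proof}

\subsection{The case of reduced crossed products}
\label{sec:crossed}

We keep the notation of Section~\ref{sec:toeplitz}. For an invariant subalgebra $D$, let
\[ \Delta_D = \cspan\{ s_u a s_u^* : a \in D,\ u \in \cW \}, \]
and write $\Delta_0 = \Delta_{\C}$ and $\Delta = \Delta_{\rC(X)}$. Deleting the off-diagonal entries is a contraction that fixes $s_u a s_u^*$ and kills $s_u a s_v^*$ for $u \neq v$. Hence $\Delta_D$ consists of the diagonal elements of $B_D$. In particular, it is a commutative C*-algebra.

\begin{lemma}
\label{lem:diagonal}
There is a countable group $\Gamma$ acting on $\Delta$, with no nontrivial invariant ideals, such that $D \mapsto \Delta_D$ is an isomorphism from the lattice of invariant subalgebras of $\rC(X)$ onto the lattice of $\Gamma$-invariant C*-algebras between $\Delta_0$ and $\Delta$.
\end{lemma}

\begin{proof}
Consider the partial isometries $r = s_k(1 - s_k s_k^*)$, and $r = s_u s_v^*$ for nonempty words $u,v$ with different first letters. In both cases, $r^*r$ and $rr^*$ are orthogonal projections in $\Delta_0$. Thus
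\[ t_r = r + r^* + 1 - r^*r - rr^* \]
is a self-adjoint unitary. Let $\Gamma$ be the group generated by these unitaries. For $x \in \Delta$,
\[ t_r x t_r = r x r^* + r^* x r + (1 - r^*r - rr^*) x. \]
Each $\Delta_D$ is preserved by the maps $x \mapsto s_k x s_k^*$ and $x \mapsto s_k^* x s_k$. So $\Gamma$ acts on $\Delta$ by conjugation and preserves each $\Delta_D$.

Fix $k$ and put $p = s_k s_k^*$. For $l \neq k$ we have $s_k p = (s_k^2 s_l^*)(s_l s_k^*)$. It follows that $s_k = \gamma_1 (1-p) + \gamma_2 p$ for some $\gamma_1,\gamma_2 \in \Gamma$. Hence for $x \in \Delta$,
\[ s_k x s_k^* = \gamma_1 (1-p) x \gamma_1^* + \gamma_2 p x \gamma_2^*, \qquad s_k^* x s_k = (1-p) \gamma_1^* x \gamma_1 + p \gamma_2^* x \gamma_2. \]
So every $\Gamma$-invariant $\Delta_0$-submodule of $\Delta$ is preserved by both maps.

By Lemma~\ref{lem:averaging}(2), a nonzero $\Gamma$-invariant ideal therefore contains an invertible element. Now let $C$ be a $\Gamma$-invariant C*-algebra between $\Delta_0$ and $\Delta$, and put $D = C \cap \rC(X)$. Then $D$ is invariant and $\Delta_D \subseteq C$. By Lemma~\ref{lem:averaging}(1), the elements of $C$ have their entries in $D$. So $C \subseteq B_D \cap \Delta = \Delta_D$ by Lemma~\ref{lem:synthesis}. Finally, $\Delta_D \cap \rC(X) = D$ for every invariant $D$.
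\end{proof}

The action of $\Gamma$ need not be free, and it remains to correct this without changing the lattice.

\begin{proposition}
\label{prop:crossed}
There is an extension $Z \to Z_0$ of free minimal actions of $\F$ on compact metrizable spaces such that $\Int(\rC(Z_0) \rtimes_\lambda \F \subseteq \rC(Z) \rtimes_\lambda \F)$ is anti-isomorphic to $\Con(\cH)$.
\end{proposition}

\begin{proof}
Embed $\F$ as a subgroup of $\SU$, and choose a surjective homomorphism $q : \F \to \Gamma$ that kills two of the free generators. Every proper closed subgroup of $\SU$ is virtually abelian, so $\ker q$ is dense in $\SU$. Put
\[ \rC(Z_0) = \rC(\SU) \otimes \Delta_0, \qquad \rC(Z) = \rC(\SU) \otimes \Delta. \]
Let $\F$ act by left translation on the first factor and through $q$ on the second. Both actions are free, since the action on $\SU$ is free.

Let $J \subseteq \rC(Z)$ be a closed $\F$-invariant $\rC(\SU)$-submodule. Since $\ker q$ is dense, $J$ is invariant under all translations of the first factor. Hence the closure $J_0 \subseteq \Delta$ of the set of values of $J$ at a point of $\SU$ does not depend on the point. A partition of unity argument gives $J = \rC(\SU,J_0)$, and $J_0$ is $\Gamma$-invariant.

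Applied to ideals, this and Lemma~\ref{lem:diagonal} show that the action on $Z$ is minimal, and hence so is the action on $Z_0$. Applied to subalgebras, they show that the $\F$-invariant C*-algebras between $\rC(Z_0)$ and $\rC(Z)$ are exactly the algebras $\rC(\SU) \otimes \Delta_D$. Now apply Theorem~\ref{thm:suzuki}.
\end{proof}

All the pieces of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{thmintro:main}]
Each of (3) and (4) implies (1), and (1) implies (2) by Example~\ref{ex:cstar}.

Assume (2). By Theorem~\ref{thmintro:linear} and Proposition~\ref{prop:congruences}, $L$ is anti-isomorphic to $\Con(\cH)$ for a countable family $\cH$ on a compact metrizable space $X$, where the quotient of $X$ by each member of $\Con(\cH)$ is contractible. Proposition~\ref{prop:crossed} gives (4). Proposition~\ref{prop:galois} gives a unital inclusion $A \subseteq B$ with $\Int(A \subseteq B) \cong L$ whose intermediate C*-algebras are all isomorphic to $\Oinf$. By Theorems~\ref{thm:splitting} and~\ref{thm:kp}, the inclusion $\mathcal{A} \otimes A \subseteq \mathcal{A} \otimes B$ satisfies (3).
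\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:examples}]
Combine Theorem~\ref{thmintro:main} with Example~\ref{ex:list}.
\end{proof}

\begin{thebibliography}{KM26}

\bibitem[BF48]{BF} G. Birkhoff and O. Frink, \emph{Representations of lattices by sets}, Trans. Amer. Math. Soc. \textbf{64} (1948).

\bibitem[BO08]{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol. 88, Amer. Math. Soc., 2008.

\bibitem[CS19]{CS} J. Cameron and R. R. Smith, \emph{A Galois correspondence for reduced crossed products of simple C*-algebras by discrete groups}, Canad. J. Math. \textbf{71} (2019).

\bibitem[Dix97]{Dix} P. G. Dixon, \emph{Topologically irreducible representations and radicals in Banach algebras}, Proc. London Math. Soc. \textbf{74} (1997).

\bibitem[EH98]{EH} A. Edalat and R. Heckmann, \emph{A computational model for metric spaces}, Theoret. Comput. Sci. \textbf{193} (1998).

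\bibitem[Enf87]{Enf} P. Enflo, \emph{On the invariant subspace problem for Banach spaces}, Acta Math. \textbf{158} (1987).

\bibitem[GS63]{GS} G. Gr\"atzer and E. T. Schmidt, \emph{Characterizations of congruence lattices of abstract algebras}, Acta Sci. Math. (Szeged) \textbf{24} (1963).

\bibitem[Kat04]{Kat} T. Katsura, \emph{On C*-algebras associated with C*-correspondences}, J. Funct. Anal. \textbf{217} (2004).

\bibitem[KM26]{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{C*-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem[KP00]{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact C*-algebras in the Cuntz algebra $\mathcal{O}_2$}, J. Reine Angew. Math. \textbf{525} (2000).

\bibitem[KU24]{KU} M. Kennedy and D. Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem[Kum04]{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004).

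\bibitem[Muk24]{Muk} M. Mukohara, \emph{Inclusions of simple C*-algebras arising from compact group actions}, arXiv:2401.13989.

\bibitem[Phi00]{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple C*-algebras}, Doc. Math. \textbf{5} (2000).

\bibitem[Pim97]{Pim} M. V. Pimsner, \emph{A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$}, Free probability theory, Fields Inst. Commun., vol. 12, Amer. Math. Soc., 1997.

\bibitem[Rea85]{Read} C. J. Read, \emph{A solution to the invariant subspace problem on the space $l_1$}, Bull. London Math. Soc. \textbf{17} (1985).

\bibitem[R\o r23]{Ror} M. R\o{}rdam, \emph{Irreducible inclusions of simple C*-algebras}, Enseign. Math. \textbf{69} (2023).

\bibitem[RT08]{RT} V. Repnitski\u{\i} and J. T\r{u}ma, \emph{Intervals in subgroup lattices of countable locally finite groups}, Algebra Universalis \textbf{59} (2008).

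\bibitem[Suz20]{Suz1} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020).

\bibitem[Suz24]{Suz2} Y. Suzuki, \emph{Crossed product splitting of intermediate operator algebras via 2-cocycles}, arXiv:2406.00304.

\bibitem[Tum89]{Tum} J. T\r{u}ma, \emph{Intervals in subgroup lattices of infinite groups}, J. Algebra \textbf{125} (1989).

\bibitem[Wat96]{Wat} Y. Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal. \textbf{140} (1996).

\bibitem[Wea18]{Wea} N. Weaver, \emph{Lipschitz algebras}, second ed., World Scientific, 2018.

\bibitem[Xu09]{Xu} F. Xu, \emph{On representing some lattices as lattices of intermediate subfactors of finite index}, Adv. Math. \textbf{220} (2009).

\bibitem[Zac01]{Zac} J. Zacharias, \emph{Splitting for subalgebras of tensor products}, Proc. Amer. Math. Soc. \textbf{129} (2001).

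\bibitem[Zsi00]{Zsi} L. Zsid\'o, \emph{A criterion for splitting C*-algebras in tensor products}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\end{thebibliography}

\end{document}
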